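\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\title{On the Degenerations of Smooth Fano Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth Fano complete intersection of hypersurfaces of degree $d$, other than a quadric. We prove that the Donaldson--Futaki invariant of $X$ is positive for every nontrivial degeneration inside the embedding by $\mathcal O_X(k)$, $k\le d$, and for every nontrivial special degeneration on which the forms of degree $d$ define a generically finite map. There is no restriction on the dimension, the codimension or the index, and no generality assumption. The proof bounds the expected vanishing order of a valuation by the degree of a subvariety of a jet scheme. We also explain what is still missing for the existence of K\"ahler--Einstein metrics.
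\end{abstract}

\section{Introduction}

A Fano manifold with finite automorphism group has a K\"ahler--Einstein metric if and only if it is K-stable \cite{CDS,T15}. This condition is hard to check even for complete intersections. It is conjectured that all smooth Fano complete intersections, except linear spaces and quadrics, are K-stable; see \cite{CDD,XZ}.

The first case, that of cubic surfaces, is due to Tian \cite{T90}. His proof has two parts. A partial $C^0$-estimate reduces the problem to the sections of one fixed line bundle, and an inequality for these sections then gives the metric. Shi \cite{Shi} proved the required inequality, $\alpha_{m,2}>\frac23$, for all $m$ on cubic surfaces with Eckardt points. In higher dimension, the $\alpha$-invariant of a complete intersection of index $r$ is at most $1/r$, so another kind of inequality is needed.

For hypersurfaces the conjecture is known in index one \cite{F19a}, in index two \cite{AZ1}, and when the dimension is at least the cube of the index \cite{AZ2}. It is also known for cubics and quartics; see \cite{LX19,Liu} and the recent paper \cite{LiuXu}, which has further cases and references. In higher codimension, the general member of each family is K-stable \cite{CDD}. Results for \emph{all} smooth members include intersections of two quadrics \cite{AGP} and several families of index one \cite{Zh,AZ2,Hu}. When the central fibre of a degeneration is again a complete intersection, there are formulas for its Futaki invariant \cite{Lu,PS,AD}. In general the central fibre is not of this form, even for degenerations inside the original projective space.

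Throughout the paper,
\[
X=\{f_1=\dots=f_c=0\}\subset\PP^{N-1}
\]
is a smooth complex complete intersection of $c\ge1$ hypersurfaces of the same degree $d\ge2$. We assume that $r:=N-cd>0$ and $(c,d)\ne(1,2)$. Thus $-K_X=rH$, where $H$ is the hyperplane class. Let $R=\bigoplus_k H^0(X,kH)$ and $m=\dim R=N-c$.

\begin{defi}
A one-parameter subgroup of $GL(R_k)$ acting on $X\subset\PP(R_k^\vee)$ defines a test configuration. We call its normalization a test configuration of \emph{level} $k$.

A nontrivial special test configuration is given by a divisorial valuation $w$, and its central fibre is $X_0=\operatorname{Proj}\gr_wR$. We call it \emph{generically finite in degree} $d$ if the rational map on $X_0$ defined by $\gr_wR_d$ is generically finite onto its image.
\end{defi}

\begin{thm}[Main Theorem]\label{main}
The Donaldson--Futaki invariant of a nontrivial test configuration of $X$ is positive in each of the following cases:
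\begin{enumerate}
\item it has level $k\le d$;
\item it is special and generically finite in degree $d$.
\end{enumerate}
\end{thm}

In the first case the central fibre may be reducible or non-reduced. In the second, the linear system may have base points and $\gr_wR$ may need generators of any degree.

The theorem does not prove the conjecture. It supplies, for every $X$ as above, the counterpart of the second part of Tian's argument. By \cite{LX14}, K-stability can be tested on special test configurations. So if $X$ has no K\"ahler--Einstein metric, it has a destabilizing special degeneration, and the forms of degree $d$ map \emph{every} such degeneration onto a variety of smaller dimension. We have not excluded this possibility.

The proof works with jets of the affine cone over $X$. In Section 2 we compare a valuation with the order of vanishing along the corresponding variety $W$ of jets. In Section 3 we bound the expected order along $W$ in terms of $\deg W$. In Section 4 we show that the smoothness of $X$ makes $\deg W$ divisible by a large power of $d$, and we deduce the main theorem. Section 5 discusses the remaining difficulty. The appendix proves an integral inequality used in Section 3.

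\section{Preliminaries on filtrations and jets}

Let $B$ be a standard graded domain with Hilbert series $h_B(z)$. Let $\F$ be a multiplicative, linearly bounded filtration of $B$ with nonnegative weights. Write $t_k(\F)$ for the sum of its jumping numbers on $B_k$, and put $t_\F(z)=\sum_kt_k(\F)z^k$. The limit
\[
S(\F)=\lim_{k\to\infty}\frac{t_k(\F)}{k\dim B_k}
\]
exists \cite{BC}. We shall use the normalization
\[
\E(\F):=\dim B\cdot S(\F)=\lim_{z\to1^-}(1-z)\frac{t_\F(z)}{h_B(z)}.
\]
Given forms $h_\nu$ that generate $B$ and weights $a_\nu\in\N$, the filtration they \emph{generate} has $\F^\lambda$ spanned by the monomials in the $h_\nu$ of total weight at least $\lambda$.

A divisorial valuation on $X$ is $w=q\cdot\ord_D$, with $D$ a prime divisor over $X$ and $q$ a positive integer. We write $A(w)$ for its log discrepancy. It defines a filtration of $R$, and hence a number $S(w)$. We write $\F_w$ for the filtration generated by bases of $R_1,\dots,R_d$ adapted to $w$, each element having its $w$-value as weight. We recall two standard facts.

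\begin{thm}[\cite{Ber,BHJ,F19b}]\label{known}
\begin{enumerate}
\item Consider the test configuration of level $k$ given by weights $a_i\ge0$ on a basis $h_i$ of $R_k$. Let $\mathcal G$ be the filtration they generate on $\bigoplus_jR_{jk}$, with $S(\mathcal G)$ computed for the grading of $R$. Put $\phi(w)=\frac1k\max_i(a_i-w(h_i))$. Then, up to a positive normalizing factor,
\[
DF\ \ge\ \min_w\,\bigl(A(w)+r\phi(w)\bigr)-rS(\mathcal G).
\]
The minimum is over the trivial valuation and the positive rational multiples of divisorial valuations. If the test configuration is nontrivial, then $\frac1k\max_ia_i>S(\mathcal G)$.
\item For the special test configuration given by $w$, the ring $\gr_wR$ is finitely generated and $DF$ is a positive multiple of $A(w)-rS(w)$.
\end{enumerate}
\end{thm}

Now let $V=\C^N$ and $O=\C[[s]]$. For $L\ge2$ put $U=V\otimes O/s^L$, which we identify with the $V$-valued polynomials $\gamma=\sum_{i<L}\gamma_is^i$. We grade $\C[U]$ by giving all $NL$ coordinates degree one. An irreducible closed cone $W\subsetneq U$ defines two valuations. On $\C[U]$ we have the order of vanishing $\ord_W$. On $\C[V]$ we have
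\[
v_W(h)=\min\{\ord_sh(\gamma)\mid \gamma\in V\otimes O,\ \gamma\bmod s^L\in W\}.
\]
Note that $v_W(h)\le L\deg h$ for $h\neq0$.

\begin{prop}\label{jets}
$\E(v_W)\le\E(\ord_W)$.
\end{prop}

The proof lets $L$ points of a line collide, as in the construction of fusion products \cite{FL}.

\medskip\noindent{\bf Proof of Proposition \ref{jets}:}
Put $P=s^L+\sigma s-\tau$ and $K=\C(\sigma)$. By Hensel's lemma, $P$ has a root $\varepsilon=\tau/\sigma+\cdots$ in $K[[\tau]]$, which is a uniformizer. The components of $\gamma(\varepsilon),\gamma_1,\dots,\gamma_{L-1}$ are linear coordinates on $U$ over $K[[\tau]]$.

Fix a degree $k$. Let $b$ run over a homogeneous basis of $\C[V]$ adapted to $v_W$, and let $g$ run over the monomials in $\gamma_1,\dots,\gamma_{L-1}$. The elements
\[
\varepsilon^{-v_W(b)}\,b(\gamma(\varepsilon))\,g,\qquad \deg b+\deg g=k,
\]
span a lattice $\Lambda$ containing $\C[U]_k\otimes K[[\tau]]$. Its colength $t$ is the coefficient of $z^k$ in $t_{v_W}(z)/(1-z)^{N(L-1)}$. It suffices to show that $t\le t_k(\ord_W)$.

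Let
\[
M=\Lambda\cap\bigl(\C[U]_k\otimes\C[\sigma,\tau^{\pm1}]\bigr).
\]
This is a finitely generated $\C[\sigma,\tau]$-module, and its completion at the prime $(\tau)$ is $\Lambda$. It is the intersection of its localizations at primes of height one. So it is reflexive, and therefore locally free, because the base is a smooth surface. Choose elements of $M$ forming a basis near the origin. Their determinant with respect to a basis of $\C[U]_k$ is $\tau^{-t}$ times a unit. After setting $\sigma=0$, they span a $\C[[\tau]]$-lattice with determinant $\tau^{-t}$.

Take $\Phi\in M$, $\gamma\in W$ and $\eta\in U$. Let $\tilde\gamma\in U\otimes\C[\sigma,\tau]$ be the remainder of $\gamma+s^L\eta$ on division by $P$. Then $\tilde\gamma(\varepsilon)=(\gamma+s^L\eta)(\varepsilon)$, so $b(\tilde\gamma(\varepsilon))$ is divisible by $\varepsilon^{v_W(b)}$. Hence $\Phi(\tilde\gamma)$ has no pole along $\tau=0$, and it is a polynomial in $\sigma$ and $\tau$.

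At $\sigma=0$ we have $\tilde\gamma=\gamma+\tau\eta$. Write $\Phi|_{\sigma=0}=\sum_j\tau^{-j}\Phi_j$ with $\Phi_j\in\C[U]_k$. We have shown that
\[
\sum_j\tau^{-j}\Phi_j(\gamma+\tau\eta)\in\C[\tau]\qquad\text{for all }\gamma\in W,\ \eta\in U .
\]
Taking the part of degree $i$ in $\eta$, we see that the derivatives of order $i<j$ of $\Phi_j$ vanish on $W$. So $\ord_W\Phi_j\ge j$ for all $j$. The Laurent series with this property form a lattice with determinant $\tau^{-t_k(\ord_W)}$. It contains the lattice found above, so $t\le t_k(\ord_W)$. $\Box$

\medskip
The next lemma connects $v_W$ with filtrations of $R$.

\begin{lem}\label{lift}
Let $\F$ be the filtration of $R$ generated by forms $h_\nu$ with weights $a_\nu$, and lift the $h_\nu$ to $\C[V]$. If $v_W(h_\nu)\ge a_\nu$ and $v_W(f_j)\ge L$ for all $\nu$ and $j$, then $\E(v_W)\ge\E(\F)+cL/d$.
\end{lem}

\noindent{\bf Proof:}
Choose a basis of $R$ adapted to $\F$ and consisting of monomials in the $h_\nu$. Their lifts form a basis of $\C[V]$ over $\C[f_1,\dots,f_c]$. Hence, coefficient by coefficient,
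\[
t_{v_W}(z)\ \ge\ \frac{t_\F(z)}{(1-z^d)^c}+\frac{cLz^d}{1-z^d}\,h_{\C[V]}(z).
\]
Divide by $h_{\C[V]}(z)=h_R(z)/(1-z^d)^c$, multiply by $1-z$, and let $z\to1$. $\Box$

\section{The expected vanishing order along a subvariety}

In this section $U$ is any finite-dimensional vector space. The degree of a cone means the degree of the associated projective variety. Put $\theta=1-\frac1d$.

\begin{thm}\label{degree}
Let $W\subset U$ be an irreducible cone of positive dimension and codimension $\rho\ge1$. Suppose that $W$ is an irreducible component of the zero set of some forms of degree at most $d$. Then
\[
\E(\ord_W)\le\rho-\theta\log_d\deg W .
\]
If equality holds, then $\deg W=d^p$ for an integer $p$, and the ideal of $W$ is generated by $\rho-p$ linear forms and $p$ forms of degree $d$.
\end{thm}

We cut by general hyperplanes, as in \cite{AZ1}, and pass to initial ideals, as in \cite{dFEM} and in the study of limiting shapes \cite{May}. The problem then becomes the following inequality, which is proved in the appendix. For $x\in\R^\rho_{\ge0}$ we write $|x|=\sum x_i$.

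\begin{lem}\label{ineq}
Let $G$ be a function on $\R^\rho_{\ge0}$, homogeneous of degree one, such that
\[
|y|/d\le G(x+y)-G(x)\le|y|\qquad\text{for all }x,y\in\R^\rho_{\ge0}.
\]
Then
\[
\int Ge^{-|x|}dx\le\rho-\theta\log_d\int e^{-G}dx .
\]
Equality implies that $G(x)=\sum x_i/a_i$ with each $a_i\in\{1,d\}$.
\end{lem}

\subsection{The inequality}

Let $U'=\{\ell=0\}$ be a general hyperplane. For a form $h$ we have $\ord_W(\ell^ih)=\ord_Wh\le\ord_{W\cap U'}(h|_{U'})$. Here the order along a reducible set is the minimum over its components. Filtering $\C[U]$ by the powers of $\ell$, we obtain $t_{\ord_W}(z)\le t_{\ord_{W\cap U'}}(z)/(1-z)$. Repeating this gives
\[
\E(\ord_W)\le\E(\ord_\Sigma),
\]
where $\Sigma\subset\PP^\rho$ is a general linear section of $W$. It consists of $\deg W$ points. They are isolated points of the base locus of the forms of degree $d$ vanishing on $\Sigma$.

Choose an affine chart containing $\Sigma$, with coordinates $y_1,\dots,y_\rho$, and a monomial order refining the degree. For $\alpha\in\N^\rho$ put
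\[
g(\alpha)=\max\{\ord_\Sigma h\mid h\text{ has leading monomial }y^\alpha\}.
\]
Multiplication of polynomials shows that $g$ is superadditive, and so nondecreasing. Differentiation shows that $g(\alpha+e_i)\le g(\alpha)+1$. Hence
\[
G(x)=\lim_{k\to\infty}g(\lfloor kx\rfloor)/k
\]
exists locally uniformly. It is homogeneous and superadditive, and $G(x+y)\le G(x)+|y|$.

We claim that $G(y)\ge|y|/d$. Let $E$ be the exceptional divisor of the blow-up of $\PP^\rho$ along $\Sigma$, and $H$ the hyperplane class. No curve meeting $\Sigma$ lies in the base locus above, so $dH-E$ is nef. Thus $kH-jE$ is ample whenever $k>dj>0$. By Serre vanishing, for $t\gg0$ the sections of $t(kH-jE)$ restrict onto all forms of degree $tk$ on the hyperplane at infinity. So $g(\alpha)\ge tj$ whenever $|\alpha|=tk$, which proves the claim. By superadditivity, $G$ satisfies the hypotheses of Lemma \ref{ineq}.

Since the monomial order refines the degree, $t_k(\ord_\Sigma)=\sum_{|\alpha|\le k}g(\alpha)$. Therefore
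\[
\E(\ord_\Sigma)=(\rho+1)!\int_{|x|\le1}G\,dx=\int Ge^{-|x|}dx .
\]
The number of $\alpha$ with $g(\alpha)<j$ is the colength of $I_\Sigma^j$, namely $\binom{j+\rho-1}{\rho}\deg W$. Therefore
\[
\deg W=\rho!\operatorname{vol}\{G<1\}=\int e^{-G}dx .
\]
Lemma \ref{ineq} now gives the inequality of Theorem \ref{degree}.

\subsection{The case of equality}

If equality holds, then $G=\sum x_i/a_i$. Hence $\deg W=d^p$, where $p$ is the number of indices with $a_i=d$.

Let $\Pi$ be the affine span of $\Sigma$, and let $e=\dim\Pi$. The initial ideal of $\Pi$ is generated by $\rho-e$ of the variables. Let $y_i$ be one of the other $e$ variables. A polynomial with leading monomial $y_i^k$ has nonzero restriction to $\Pi$, of degree at most $k$. The multiplicities of such a restriction at $e+1$ affinely independent points add up to at most $ek$, as one sees by taking them as the coordinate points of $\PP^e$. So $G(e_i)\le e/(e+1)<1$, and $a_i=d$. This shows that $e\le p$.

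A general linear section of an irreducible variety spans the corresponding section of its linear span. So $W$ has codimension $e$ in its linear span. Inside this span, $W$ is a component of the zero set of $e$ general forms of degree $d$ vanishing on $W$. By B\'ezout's theorem \cite[Example 8.4.2]{Ful}, the degrees of all components of this zero set add up to at most $d^e$. Since $\deg W=d^p$, we get $e=p$, and there is no other component. The $p$ forms thus define a complete intersection of degree $d^p$ supported on $W$. It is generically reduced, hence reduced. This completes the proof of Theorem \ref{degree}. $\Box$

\section{Proof of the main theorem}

The main theorem will follow from the next statement.

\begin{thm}\label{key}
Let $w$ be a divisorial valuation on $X$.
\begin{enumerate}
\item We have $A(w)>rS(\F_w)$.
\item Suppose that $\gr_wR$ is finitely generated and that $\gr_wR_d$ contains $m$ algebraically independent elements. Then $A(w)>rS(w)$.
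\end{enumerate}
\end{thm}

We need three lemmas. Return to $U=V\otimes O/s^L$ and put
\[
J=\{\gamma\in U\mid f_1(\gamma)\equiv\dots\equiv f_c(\gamma)\equiv0\bmod s^L\}.
\]
This cone is defined by $cL$ forms of degree $d$.

\begin{lem}\label{div}
Let $l\ge1$ and $L>dl$. Every irreducible cone $W\subset J$ with $\dim W\ge mL-rl$ has degree divisible by $d^{c(L-dl)}$.
\end{lem}

\noindent{\bf Proof:}
Put $J_i=J\cap s^iU$, and write its elements as $\gamma=s^i\gamma'$. Suppose first that $di<L$. Then $J_i$ is defined in $s^iU$ by the coefficients of $1,s,\dots,s^{L-di-1}$ in the $f_j(\gamma')$. For $n\ge1$, the coefficient of $s^n$ is $df_j(\gamma'_0)\gamma'_n$ plus a polynomial in $\gamma'_0,\dots,\gamma'_{n-1}$. Since $X$ is smooth, the map
\[
\pi_i:\PP(J_i)\setminus\PP(J_{i+1})\to X,\qquad\gamma\mapsto[\gamma'_0],
\]
is a composition of affine bundles. In particular
\[
\dim(J_i\setminus J_{i+1})=N(L-i)-c(L-di)=mL-ri .
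\]
If $di\ge L$, then $\dim J_i=N(L-i)\le mL-ri$. So $\dim J_i\le mL-ri$ for all $i\le L$.

We prove, by descending induction on $i\le l$, that every cycle of dimension $\dim\PP(W)$ on $\PP(J_i)$ has degree divisible by $d^{c(L-dl)}$.

The dimension count shows that $J_l$ is an irreducible, generically reduced complete intersection of $c(L-dl)$ forms of degree $d$ in $s^lU$. Its dimension is $mL-rl$. So the only cycles to consider for $i=l$ are the multiples of $\PP(J_l)$, and the claim holds.

Let $i<l$. By excision and the surjectivity of pull-back along affine bundles \cite[Propositions 1.8 and 1.9]{Ful}, the Chow group of $\PP(J_i)$ is generated by the cycles on $\PP(J_{i+1})$ together with one extension of each class $[\pi_i^{-1}Z]$, where $Z\subset X$ is a subvariety. To choose the extension, take the variety in $\PP(s^iU)$ on which $\gamma'_0$ lies in the cone over $Z$. It has degree $\deg Z$. Intersect it with the $c(L-di-1)$ Cartier divisors given by the coefficients of $s,\dots,s^{L-di-1}$ in the $f_j(\gamma')$. The resulting class is supported on $\PP(J_i)$ and restricts to $[\pi_i^{-1}Z]$. Its degree is $d^{c(L-di-1)}\deg Z$, and $L-di-1\ge L-dl$. This completes the induction. $\Box$

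\medskip
Let $C$ be the affine cone over $X$ without its vertex. Given $w=q\cdot\ord_D$, choose a log resolution of $X$ on which $D$ appears. Let $Y\to C$ be its base change and $\hat D\subset Y$ the inverse image of $D$. Consider the arcs on $Y$ that have order $q$ along $\hat D$ and meet no other exceptional divisor. By \cite[Theorem 2.1]{ELM}, their images form an irreducible cylinder of codimension $A(w)$ in the arc space of $C$. For $L\gg0$ let $W_w\subset J$ be the closure of the image of this cylinder. Then
\[
\dim W_w=mL-A(w).
\]
Let $\Gamma$ be the connected group acting on $U$ that is generated by multiplication by units of $O/s^L$ and by the substitutions $s\mapsto\zeta s$, $\zeta\in\C^*$. It preserves $W_w$.

\begin{lem}\label{comp}
Suppose that $h_1,\dots,h_m\in R_d$ have algebraically independent initial forms in $\gr_wR$. Then, for $L\gg0$, $W_w$ is an irreducible component of
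\[
\{\gamma\in J\mid\ord_sh_i(\gamma)\ge w(h_i),\ i=1,\dots,m\}.
\]
\end{lem}

\noindent{\bf Proof:}
Take one of the above arcs through a general point of $\hat D$, and let $\gamma$ be its image in $C$. Choose local coordinates $y_1,\dots,y_m$ on $Y$ with $\hat D=\{y_1=0\}$. The fields $y_1\partial_1,\partial_2,\dots,\partial_m$ span an $O$-submodule $T'$ of $T=\gamma^*T_C$, of colength $A(w)$.

Write $h_i=y_1^{b_i}u_i$ with $u_i$ a unit, so that $w(h_i)=qb_i$. The functions $y_1^{b_i}\cdot(u_i|_{\hat D})$ on $\C^*\times\hat D$ are algebraically independent. Hence the matrix obtained by applying our $m$ fields to the $\log h_i$ is invertible at a general point of $\hat D$. It follows that $dh=(dh_1,\dots,dh_m)$ is injective on $T$ and maps $T'$ onto $\bigoplus_is^{w(h_i)}O$. So $T'$ is the inverse image of this module.

The Zariski tangent space, at $\gamma\bmod s^L$, of the scheme defined by the equations in the lemma is therefore $T'/s^LT$. Its dimension is $mL-A(w)=\dim W_w$. $\Box$

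\medskip
The last lemma is the well-known GIT stability of $X$ as a point of a Grassmannian.

\begin{lem}\label{git}
Give the coordinates of $V$ integer weights $b_1,\dots,b_N$, not all equal. For a form $f$, let $b(f)$ be the least weight of a monomial of $f$. Then $\sum_jb(f_j)<\frac{cd}N\sum_\nu b_\nu$ for every basis $f_1,\dots,f_c$ of the equations of $X$.
\end{lem}

\noindent{\bf Proof:}
The $c$-dimensional spaces of forms of degree $d$ that do not define a smooth complete intersection form a hypersurface in the Grassmannian \cite[Chapter 1, \S5]{GKZ}. It is defined by an $SL_N$-invariant form $\Delta$ in the Pl\"ucker coordinates. Suppose that the inequality fails. Then $f_1\wedge\dots\wedge f_c$ has a limit under the one-parameter subgroup of $SL_N$ with weights $Nb_\nu-\sum b_\mu$, and $\Delta$ does not vanish at this limit. So the limit is a smooth complete intersection of the same type, with infinitely many projective automorphisms. This is impossible when $(c,d)\ne(1,2)$, by \cite[Theorem 3.1]{Ben}. $\Box$

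\medskip\noindent{\bf Proof of Theorem \ref{key}:}
Both statements are unchanged when $w$ is replaced by a multiple. So we may assume that $A(w)=rl$ with $l$ a positive integer.

Let $\F$ be $\F_w$ in case 1, and the filtration defined by $w$ in case 2. In both cases $\F$ is generated by finitely many forms $h_\nu$ with weights $a_\nu=w(h_\nu)$. We must show that $S(\F)<l$, that is, $\E(\F)<ml$.

Take $L\gg0$, in particular larger than $dl$ and all the $a_\nu$. In case 1, let $W$ be an irreducible component of
\[
\{\gamma\in J\mid\ord_sh_\nu(\gamma)\ge a_\nu\text{ for all }\nu\}
\]
that contains $W_w$. In case 2, let $W=W_w$. In both cases $W$ is $\Gamma$-invariant and satisfies the hypotheses of Lemma \ref{lift}. It is a component of the zero set of forms of degree at most $d$; in case 2 this is Lemma \ref{comp}. Its codimension $\rho$ in $U$ is at most $cL+rl$.

Put $p=c(L-dl)$. Lemma \ref{div} gives $\deg W\ge d^p$. By Lemma \ref{lift}, Proposition \ref{jets} and Theorem \ref{degree},
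\[
\E(\F)+\frac{cL}d\le\E(v_W)\le\E(\ord_W)\le\rho-\theta\log_d\deg W\le cL+rl-\theta p .
\]
Since $r+c(d-1)=m$, the right-hand side equals $\frac{cL}d+ml$. Thus $\E(\F)\le ml$.

Suppose that equality holds. Then $\rho=cL+rl$, $\deg W=d^p$, and equality holds in Theorem \ref{degree}. So the linear span $\Pi$ of $W$ has codimension $\rho-p=Nl$, and the forms of degree $d$ on $\Pi$ that vanish on $W$ form a space of dimension $p$.

As $\Pi$ is $\Gamma$-invariant, it is an $O$-submodule of $U$ graded by the powers of $s$. In suitable coordinates $x_1,\dots,x_N$ on $V$ we therefore have
\[
\Pi=\{\gamma\mid\ord_sx_\nu(\gamma)\ge b_\nu\text{ for all }\nu\},\qquad0\le b_\nu\le L,\qquad\sum b_\nu=Nl .
\]
Some $b_\nu$ is zero, because $W$ contains jets with $\gamma_0\ne0$. So the $b_\nu$ are not all equal.

Choose the basis $f_1,\dots,f_c$ adapted to the filtration by $b(\cdot)$. Let $f$ be a linear combination of the $f_j$, and suppose $b(f)\le i<L$. For general $\gamma\in\Pi$ the series $f(\gamma)$ has order exactly $b(f)$. Multiplying $\gamma$ by a suitable unit, we see that the coefficient of $s^i$ in $f(\gamma)$ is a nonzero form on $\Pi$. All these forms vanish on $W$. Those belonging to different $i$ have different weights under $s\mapsto\zeta s$. Counting dimensions, we get
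\[
\sum_j\bigl(L-b(f_j)\bigr)\le p,\qquad\text{that is,}\qquad\sum_jb(f_j)\ge cdl=\frac{cd}N\sum_\nu b_\nu .
\]
This contradicts Lemma \ref{git}. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{main}:}
In case 2, generic finiteness means that $\gr_wR_d$ generates an algebra of transcendence degree $m$. The result follows from Theorem \ref{key}(2) and Theorem \ref{known}(2).

In case 1, we add a constant to the weights to make them nonnegative, and use the notation of Theorem \ref{known}(1). Let $w$ attain the minimum there. If $w$ is trivial, then $DF>0$ by the last assertion of Theorem \ref{known}(1). Otherwise $w(h_i)\ge a_i-k\phi(w)$ for all $i$. Since $k\le d$, this gives $S(\mathcal G)-\phi(w)\le S(\F_w)$. Theorem \ref{key}(1) extends to rational multiples of divisorial valuations by homogeneity, so
\[
DF\ge A(w)+r\phi(w)-rS(\mathcal G)\ge A(w)-rS(\F_w)>0.\qquad\Box
\]

\section{K\"ahler--Einstein metrics on complete intersections}

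To obtain a K\"ahler--Einstein metric on $X$, one would need Theorem \ref{key}(2) without the hypothesis on $\gr_wR_d$. Proposition \ref{jets}, Lemma \ref{lift} and Lemma \ref{div} do not use this hypothesis. It is needed only to apply Theorem \ref{degree}, where it gives the bound $G(y)\ge|y|/d$.

Some such bound is necessary in Theorem \ref{degree}. A hypersurface $W$ of degree $e$ has $\E(\ord_W)=1/e$, which violates the inequality for large $e$. Thus a large degree of $W_w$ gives no information if it comes from a few equations of high degree. We do not know how to rule this out for a destabilizing valuation.

For the same reason we have assumed that all equations have the same degree. The proof of Lemma \ref{div} applies to any multidegree and gives divisibility by $\prod_jd_j^{L-d_jl}$. But the single number $\deg W$ does not record how much each degree contributes, and our argument then falls short of the bound required for K-stability.

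\appendix
\section{Appendix}

We prove Lemma \ref{ineq} by the transportation method of Marton and Talagrand \cite{Tal}, using the triangular map of Knothe \cite{Kn}.

\medskip\noindent{\bf Proof of Lemma \ref{ineq}:}
Put $\varphi(x)=|x|-G(x)$, $Z=\int e^{-G}dx$ and $\kappa=(\log d)/\theta$. Then $1<\kappa<d$. Write $\langle\cdot\rangle$ for the integral against the probability measure $e^{-|x|}dx$. We must show that $\log Z\le\kappa\langle\varphi\rangle$.

The function $\varphi$ is homogeneous, and in each variable it is nondecreasing and $\theta$-Lipschitz. Hence
\begin{equation}\label{lip}
\varphi(y)\le\kappa\varphi(x)+\theta\sum_i(y_i-\kappa x_i)_+\qquad\text{for all }x,y\in\R^\rho_{\ge0}.
\end{equation}

Let $T$ be the Knothe map from $e^{-|x|}dx$ to $Z^{-1}e^{-G}dx$. It is defined by matching the conditional distribution functions one variable at a time. So $T_i$ depends only on $x_1,\dots,x_i$, and as a function of $x_i$ it is an increasing bijection of $[0,\infty)$. Both densities are positive, continuous and exponentially decreasing. Hence $a_i=\partial T_i/\partial x_i$ is positive and continuous, and
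\[
e^{-|x|}=Z^{-1}e^{-G(T(x))}\prod_ia_i(x).
\]
Taking logarithms and using \eqref{lip}, we obtain
\[
\log Z\le\kappa\varphi(x)+\sum_i\bigl(x_i-T_i+\log a_i+\theta(T_i-\kappa x_i)_+\bigr).
\]

Since $T_i=0$ when $x_i=0$, Fubini's theorem gives $\langle T_i\rangle=\langle a_i\rangle$ and $\langle(T_i-\kappa x_i)_+\rangle\le\langle(a_i-\kappa)_+\rangle$. These numbers are finite, and $\langle x_i\rangle=1$. Therefore
\[
\log Z\le\kappa\langle\varphi\rangle-\sum_i\langle\psi(a_i)\rangle,\qquad\psi(a)=a-1-\log a-\theta(a-\kappa)_+ .
\]
The function $a-1-\log a$ is strictly convex. Its tangent lines at $a=1$ and $a=d$ are $0$ and $\theta(a-\kappa)$. So $\psi\ge0$, and $\psi$ vanishes only at $1$ and $d$. This proves the inequality.

If equality holds, each continuous function $a_i$ takes values in $\{1,d\}$, and so it is constant. Then $T_i=a_ix_i$, and the formula for the densities gives $G(x)=\sum x_i/a_i$. $\Box$

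\end{document}
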